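\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

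\begin{document}

\title{Existence of a probability measure with the martingale
  representation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For a random vector $\psi$, consider the equivalent probability
  measures $\QQ$ under which $\EE^{\QQ}[\psi|\cF_t]$ has the
  Martingale Representation Property (MRP). Kramkov and Pulido proved
  that such measures are dense as soon as one of them exists. We give
  a necessary and sufficient condition for existence, with no
  restriction on $\psi$ or on the type of the filtration. It is a
  Hall-type condition on the affine hulls of the conditional laws of
  $\psi$. For an $n$-dimensional Brownian filtration it says that
  these hulls have dimension at least $n$ before maturity, and then
  $\QQ$ can be chosen to preserve all marginals of the Brownian motion
  up to any given order. We also determine exactly which sets occur as
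  the set of parameters where an analytic field of martingales fails
  the MRP. Unless it is the whole domain, such a set is covered by
  countably many analytic hypersurfaces.
\end{abstract}

\begin{description}
\item[Keywords:] martingale representation, endogenous completeness,
  conditional support, Rado's theorem, calibration, analytic fields.
\item[AMS Subject Classification (2020):] 60G44, 60H05, 91B51, 26E05.
\end{description}

\section{Introduction}
\label{sec:intro}

Consider a $d$-dimensional random variable $\psi$ on a filtered
probability space $(\Omega,\cF,(\cF_t),\PP)$. Every probability
measure $\QQ\sim\PP$ that integrates $\psi$ gives rise to the
martingale
\begin{equation}
  \label{eq:S}
  S^{\QQ}_t=\EE^{\QQ}[\psi|\cF_t],\quad t\geq0.
\end{equation}
We denote by $\cQ(\psi)$ the set of those $\QQ$ for which $S^\QQ$ has
the Martingale Representation Property (MRP). In financial terms,
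$\psi$ lists the terminal payoffs of the traded securities, and
$\cQ(\psi)$ consists of the pricing measures that make the market
complete. Because $S^\QQ$ is specified by its terminal value, its
volatility is not part of the data. Deciding whether it has the MRP is
known as the problem of \emph{endogenous completeness}.

A necessary condition is that $d$ be at least the multiplicity of the
filtration \cite{DV,DH}. On finite event trees, generic completeness
was studied by Kreps \cite{Kreps} and characterized by Magill and
Shafer \cite{MS}. In continuous time, sufficient conditions have been
obtained for equilibrium models \cite{AR,HMT,RH,KPred} and for markets
with options \cite{DO,Schwarz}. They concern Markov diffusions and
combine analyticity with a nondegeneracy assumption on the payoffs.

The work closest to ours is that of Kramkov and Pulido \cite{KP},
which needs no Markov structure. It contains two dichotomies. First,
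$\cQ(\psi)$ is either empty or $\cL_\infty$-dense. Second, if the
measure and the terminal value depend analytically on a parameter
$x\in U\subset\RR^l$, then the MRP fails either for every $x$ or on a
Lebesgue null set. To apply the first result one must already know an
element of $\cQ(\psi)$. We are not aware of a criterion for this
beyond the special models mentioned above.

In this paper we remove that hypothesis and give the second result its
optimal form. Theorem~\ref{th:main} characterizes the case
$\cQ(\psi)\neq\emptyset$. If the filtration has local multiplicity $r$
at $(t,\omega)$, then it has $r+1$ ``branches'' there, and each branch
carries an affine subspace $C^j$ of $\RR^d$, the affine hull of the
conditional law of $\psi$. We show that $\cQ(\psi)\neq\emptyset$ if
and only if the multiplicity is finite and, almost everywhere,
\begin{center}
  \emph{no $k$-dimensional affine subspace contains more than $k+1$ of
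    $C^0,\dots,C^r$.}
\end{center}
For the filtration of an $n$-dimensional Brownian motion on $[0,T]$,
the condition says that for $t<T$ the conditional law of $\psi$ given
$\cF_t$ is not carried by an affine subspace of dimension $n-1$.
Theorem~\ref{th:calib} shows that one can then also prescribe the
prices of a large family of claims, for instance of all European
options on the Brownian motion, of all maturities.

Theorem~\ref{th:analytic} identifies the exception sets of analytic
fields. They are precisely the sets
\[
  I=\bigcup_{n\geq1}\{x\in U:\ f_n(x)=0\},
\]
where $(f_n)$ is an analytic map from $U$ to $\ell_1$. Thus ``measure
zero'' improves to ``Hausdorff dimension at most $l-1$''. The case
$l=1$ was settled in \cite{KP}.

From \cite{KP} we take the reduction of the MRP to a rank condition,
recalled in Appendix~\ref{app:rank}. The main new step is a duality
argument, Lemma~\ref{lem:span}, which computes the linear span of the
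local coefficients produced by changes of measure. An application to
equilibrium is given in Remark~\ref{rem:equil}.

\section{Existence of probability measures with the MRP}
\label{sec:main}

Throughout, the filtration $(\cF_t)_{t\geq0}$ satisfies the usual
conditions, $\cF_0$ is trivial, and $\cF=\cF_\infty$. Martingales are
taken right-continuous with left limits. We write $a^*$ and $\ran a$
for the transpose and the range of a matrix $a$, and
$\gamma\cdot X=\int\gamma^*dX$ for the vector stochastic integral. Our
reference for stochastic calculus is \cite{JS}.

\begin{Definition}
  A local martingale $S$ under $\QQ\sim\PP$ has the \emph{MRP} if all
  $\QQ$-local martingales are of the form $M_0+\gamma\cdot S$. A
  \emph{reference martingale} is a square integrable $\PP$-martingale
  $X$, with values in some $\RR^m$, that has bounded jumps and the
  MRP.
\end{Definition}

The existence of a reference martingale is a property of the
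filtration alone. It is necessary for $\cQ(\psi)\neq\emptyset$.
Indeed, by fact (F4) of Appendix~\ref{app:rank}, some
finite-dimensional $\PP$-local martingale then has the MRP, and by
\cite[Proposition~2]{KS} it can be replaced with a bounded one.

Let $X$ be a reference martingale. We set $A=\tr\langle X\rangle$ and
define the finite measure $\mu(dt,d\omega)=dA_t(\omega)\PP(d\omega)$
on the predictable $\sigma$-algebra. We write
$\langle X^c\rangle=\int c\,dA$ for the continuous martingale part of
$X$, and $K_t(dz)\,dA_t$ for the compensator of its jump measure. Then
$\langle X\rangle=\int\kappa^2dA$, where $\kappa$ is the symmetric
nonnegative matrix given by
\begin{equation}
  \label{eq:kappa}
  \kappa^2=c+\int zz^*K(dz).
\end{equation}
The predictable process $r=\rank\kappa$ is the \emph{local
  multiplicity}. The set of possible values of $\Delta X_t$ is
\[
  \Sigma_t=\operatorname{supp}(K_t+p_t\delta_0),\qquad
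  p_t=1-K_t(\RR^m)\Delta A_t,
\]
where $p=1$ on $\{\Delta A=0\}$. By Theorem~\ref{th:jumps}, the set
$\Sigma$ has exactly $r+1-\rank c$ points, $\mu$-a.e. The
\emph{branches} at $(t,\omega)$ are the terms of the list
$z^0,\dots,z^r$ made of the points of $\Sigma$ followed by $\rank c$
zeros. On an event tree the branches correspond to the successors of a
node. For an $n$-dimensional Brownian motion they are $n+1$ copies of
$0$.

Next we describe the conditional supports of a $d$-dimensional random
variable $\psi$. We number the coordinates of $\RR^{1+d}$ from $0$ and
put
\[
  e=\frac{(1,\psi)}{|(1,\psi)|},\qquad \Gamma_t=\EE[ee^*|\cF_t].
\]
For a symmetric matrix $G$ of size $1+d$, let
\[
  C(G)=\{s\in\RR^d:\ (1,s)\in\ran G\}.
\]
The kernel of $\Gamma_t$ consists of the affine relations that $\psi$
satisfies almost surely given $\cF_t$. Hence $C(\Gamma_t)$ is the
smallest affine subspace that carries the conditional law of $\psi$.
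By the MRP, $d\Gamma=\sum_i g^idX^i$ for predictable symmetric matrices
$g^i$. Setting $G_t(z)=\Gamma_{t-}+\sum_i z_ig^i_t$, we have
$\Gamma_t=G_t(\Delta X_t)$. The \emph{hull of $\psi$ on the $j$th
  branch} is
\[
  C^j=C(G(z^j)),\qquad j=0,\dots,r.
\]

Finally, let $\cZ$ be the set of probability measures whose densities
with respect to $\PP$ are bounded and bounded away from zero. We
identify measures with densities and use the $\cL_\infty$-distance on
$\cZ$.

We can now state the criterion.

\begin{Theorem}
  \label{th:main}
  For every $d$-dimensional random variable $\psi$, the following are
  equivalent.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $\cQ(\psi)\neq\emptyset$.
  \item A reference martingale exists and, for $\mu$-a.e.
    $(t,\omega)$, there are affinely independent points
    $s^0\in C^0,\dots,s^r\in C^r$.
  \item A reference martingale exists and, for $\mu$-a.e.
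    $(t,\omega)$, every nonempty affine subspace $L$ of $\RR^d$
    satisfies
    \[
      \#\{j:\ C^j\subset L\}\leq 1+\dim L.
    \]
  \end{enumerate}
  Conditions \textup{(b)} and \textup{(c)} do not depend on the choice
  of the reference martingale. If they hold and $\psi\in\cL_1$, then
  $\cQ(\psi)\cap\cZ$ is a dense $G_\delta$ subset of $\cZ$.
\end{Theorem}

On a finite tree, (b) is the counterpart of the regularity condition
of Magill and Shafer \cite{MS}, and we claim no novelty in that case.

The second theorem preserves the prices of the claims in a closed
linear subspace $\cH$ of $\cL_1(\RR)$. We require that, for all $s>0$
and $W\in\cL_1(\RR)$,
\begin{equation}
  \label{eq:thin}
  fW\in\cH\ \text{ for every bounded $\cF_s$-measurable $f$}
  \quad\Longrightarrow\quad W=0.
\end{equation}
This always holds for $\cH=\{0\}$. If $\cF_s$ is atomless for every
$s>0$, it holds for every finite-dimensional $\cH$, because for
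$W\neq0$ the products $fW$ then form an infinite-dimensional space.

\begin{Theorem}
  \label{th:calib}
  Let $\psi\in\cL_1$ satisfy the conditions of Theorem~\ref{th:main}.
  Let $\cH$ be a closed subspace of $\cL_1(\RR)$ that contains the
  constants and satisfies~\eqref{eq:thin}. Then the measures from
  $\cQ(\psi)$ form a dense $G_\delta$ subset of
  \[
    \cZ(\cH)=\{\QQ\in\cZ:\ \EE^\QQ[g]=\EE[g]\text{ for all }g\in\cH\}.
  \]
\end{Theorem}

Both results follow from Theorem~\ref{th:rank}, which gives the
generic rank of the coefficient matrix $J$ defined at the start of
Section~\ref{sec:rank}. We also use Rado's theorem \cite{Rado}:
subspaces $V^0,\dots,V^r$ of a finite-dimensional vector space admit
linearly independent representatives $v^j\in V^j$ if and only if
$\dim\sum_{j\in\Lambda}V^j\geq\#\Lambda$ for every set of indices
$\Lambda$.

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:calib}]
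  Each of (a), (b), (c) implies that a reference martingale exists. We
  fix an arbitrary one and set
  \begin{equation}
    \label{eq:rho}
    V^j=\ran G(z^j),\qquad
    \rho=\max_{v^j\in V^j}\dim\spn\{v^0,\dots,v^r\}.
  \end{equation}
  We shall show that each condition is equivalent to $\rho=r+1$,
  $\mu$-a.e.

  The martingale $\Gamma^{00}$ is strictly positive. By
  Lemma~\ref{lem:transfer}, $G^{00}(z^j)>0$ for all $j$, $\mu$-a.e.
  Hence the vectors with nonzero $0$th coordinate are dense in $V^j$,
  and $V^j=\spn(\{1\}\times C^j)$. As linear independence is an open
  condition, (b) is equivalent to $\rho=r+1$. Moreover, for
  $\Lambda\neq\emptyset$ the dimension of $\sum_{j\in\Lambda}V^j$
  exceeds by one that of the affine hull of $\bigcup_{j\in\Lambda}C^j$.
  Rado's theorem now shows that (c) is equivalent to $\rho=r+1$.

  If $\QQ\in\cQ(\psi)$ has density $Z$, then
  Theorems~\ref{th:crit} and~\ref{th:rank}(i) give
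  \[
    r+1=\rank J(Z(1,\psi))\leq\rho\leq r+1,\quad\mu\text{-a.e.}
  \]
  Conversely, assume that $\rho=r+1$, $\mu$-a.e. Choose $\zeta_0>0$
  such that $\varphi=\zeta_0(1,\psi)$ is integrable, taking
  $\zeta_0=1$ if $\psi\in\cL_1$. By Theorem~\ref{th:rank}(ii) with
  $\cH=\{0\}$, the set
  \[
    O=\{Z\in\cL_\infty:\ \rank J(Z\varphi)=r+1,\ \mu\text{-a.e.}\}
  \]
  is a dense $G_\delta$ in $\cL_\infty$. In particular it contains
  some $Z>0$. By Theorem~\ref{th:crit}, the probability measure with
  density proportional to $Z\zeta_0$ belongs to $\cQ(\psi)$. This
  proves (a).

  If $\psi\in\cL_1$, then $\cQ(\psi)\cap\cZ=O\cap\cZ$. This set is a
  $G_\delta$ in $\cZ$, and it is dense in $\cZ$ because $O$ is dense
  in $\cL_\infty$ and invariant under multiplication by positive
  constants. Finally, $\cZ(\cH)$ is a relatively open subset of
  $1+\cH^\perp$, where $\cH^\perp$ is the annihilator of $\cH$ in
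  $\cL_\infty$. Theorem~\ref{th:calib} thus follows from
  Theorem~\ref{th:rank}(ii).
\end{proof}

When the hull does not shrink at jumps, the criterion is a comparison
of dimensions.

\begin{Corollary}
  \label{cor:cont}
  Assume that a reference martingale exists and that, almost surely,
  $C(\Gamma_t)=C(\Gamma_{t-})$ for all $t>0$. The latter is automatic
  if all martingales are continuous. Then $\cQ(\psi)\neq\emptyset$ if
  and only if $\dim C(\Gamma_-)\geq r$, $\mu$-a.e.
\end{Corollary}

\begin{proof}
  By Lemma~\ref{lem:transfer}, all the sets $C^j$ equal
  $C(\Gamma_-)$, $\mu$-a.e. Apply (b).
\end{proof}

In general, this comparison is not enough.

\begin{Example}
  Let $N^1,N^2$ be Poisson processes and $B$ a planar Brownian motion,
  all independent, and let $\tau$ be the first jump time of $N^1+N^2$.
  We observe $(N^1,N^2)$ up to $\tau\wedge1$ and, if $\tau>1$, the
  increments of $B$ on $[1,2]$. Fix $s_1,s_2\in\RR^2$. Let $\psi=s_i$
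  if $\tau\leq1$ and $N^i$ jumps at $\tau$, and let $\psi=B_2-B_1$ if
  $\tau>1$. Then $\dim C(\Gamma_-)=r=2$, $\mu$-a.e. Up to time
  $\tau\wedge1$ the three hulls are $\RR^2$, $\{s_1\}$, and $\{s_2\}$.
  Hence $\cQ(\psi)\neq\emptyset$ if and only if $s_1\neq s_2$.
\end{Example}

Condition~\eqref{eq:thin} is only claimed to be sufficient, but it
cannot be omitted from Theorem~\ref{th:calib}.

\begin{Example}
  Toss a fair coin at time $1$. On heads, set $\psi=0$ and stop. On
  tails, toss again at time $2$ and set $\psi=\pm1$ accordingly.
  Condition (b) holds. However, if $\QQ\sim\PP$ and
  $\EE^\QQ[\psi]=\EE[\psi]=0$, then $S^\QQ_1=S^\QQ_0=0$ and the MRP
  fails.
\end{Example}

In the Brownian case our results read as follows.

\begin{Corollary}
  \label{cor:BM}
  Let the filtration be generated by an $n$-dimensional Brownian
  motion $B$ on $[0,T]$, and let $\psi\in\cL_1(\RR^d)$. The following
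  are equivalent.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $\cQ(\psi)\neq\emptyset$.
  \item For every $t<T$, the affine hull of the conditional law of
    $\psi$ given $\cF_t$ has dimension at least $n$, almost surely.
  \item For every $\epsilon>0$, every integer $k\geq1$, and every
    integrable random vector $g$, there is $\QQ\in\cQ(\psi)$ such that
    \[
      \Bigl\|\frac{d\QQ}{d\PP}-1\Bigr\|_{\cL_\infty}\leq\epsilon,
      \qquad \EE^\QQ[g]=\EE[g],
    \]
    and $(B_{t_1},\dots,B_{t_k})$ has the same law under $\QQ$ and
    $\PP$ for all $t_1,\dots,t_k\in[0,T]$.
  \end{enumerate}
\end{Corollary}

For example, the $n$ digital options $\psi^i=1_{\{B^1_T>i\}}$,
$i=1,\dots,n$, satisfy (ii), although they are all written on one
coordinate. Measures equivalent to Wiener measure and having the same
marginals of order $k$ were constructed by F\"ollmer, Wu, and Yor
\cite{FWY}. The use of products over disjoint time intervals in the
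proof below follows their idea.

\begin{proof}
  Take $X=B_{\cdot\wedge T}$, so that $r=n$ and $\mu$ is a multiple of
  $dt\times\PP$ on $[0,T]$. The hulls $C(\Gamma_t)$ decrease in $t$ by
  Lemma~\ref{lem:kernel}. Hence (i) and (ii) are equivalent by
  Corollary~\ref{cor:cont}. Clearly (iii) implies (i).

  Let $\cH_k$ be the closed span in $\cL_1$ of the bounded Borel
  functions of $(B_{t_1},\dots,B_{t_k})$, over all $t_1,\dots,t_k$.
  Let $\cH$ be the sum of $\cH_k$ and the span of the components of
  $g$; it is closed. We may assume that these components are linearly
  independent modulo $\cH_k$. By Theorem~\ref{th:calib}, (i) implies
  (iii) once we verify~\eqref{eq:thin}.

  Let $s$ and $W$ satisfy the premise of~\eqref{eq:thin}. For
  $0<\delta<s\wedge T$, put $\cG_\delta=\sigma(B_t:\ t\geq\delta)$ and
  choose $k+1$ disjoint intervals $(a_i,b_i)\subset(0,\delta)$. Define
  \[
    \epsilon_i=\operatorname{sign}
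    \bigl(2B^1_{(a_i+b_i)/2}-B^1_{a_i}-B^1_{b_i}\bigr),\qquad
    f_\delta=\epsilon_1\cdots\epsilon_{k+1}.
  \]
  The symmetric sign $\epsilon_i$ is independent of
  $(B_t)_{t\notin(a_i,b_i)}$, and any $k$ times miss one of the
  intervals. Therefore $\EE[f_\delta|\cG_\delta]=0$, and
  $\xi f_\delta$ annihilates $\cH_k$ for every bounded
  $\cG_\delta$-measurable $\xi$.

  By assumption $f_\delta W-\theta_\delta^*g\in\cH_k$ for some vector
  $\theta_\delta$. These vectors are bounded in $\delta$, since
  $\|f_\delta W\|_{\cL_1}=\|W\|_{\cL_1}$. Fix $\delta_0$ and a bounded
  $\cG_{\delta_0}$-measurable $\xi$. For $\delta<\delta_0$,
  \[
    \EE[\xi W]=\EE[(\xi f_\delta)(f_\delta W)]
    =\theta_\delta^*\,\EE\bigl[\xi f_\delta(g-\EE[g|\cG_\delta])\bigr].
  \]
  As $\delta\downarrow0$, the $\sigma$-algebras $\cG_\delta$ increase
  to $\cF$ up to null sets, so the right side tends to $0$. Thus
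  $\EE[W|\cG_{\delta_0}]=0$ for all small $\delta_0$, and $W=0$.
\end{proof}

\begin{Remark}
  One cannot replace ``$G_\delta$'' with ``open'' in
  Theorem~\ref{th:main}. In the setting of Corollary~\ref{cor:BM}, the
  complement of $\cQ(\psi)$ is dense in $\cZ$ too. This is trivial for
  constant $\psi$. Otherwise, after dropping redundant components, we
  may assume that no hyperplane carries the law of $\psi$. Given
  $\QQ\in\cZ$, write $S=S^\QQ$ and
  \[
    \chi=\frac{\psi-S_0}{1+|\psi-S_0|},\quad N_t=\EE^\QQ[\chi|\cF_t],
    \quad \Lambda_t=\EE^\QQ[\psi\chi^*|\cF_t]-S_tN_t^*.
  \]
  The processes $S$ and $\Lambda$ are continuous and $\Lambda_0$ is
  positive definite. For $0<\epsilon<1/2$ we can thus find a stopping
  time $0<\tau\leq T$ such that $\Lambda_\tau$ is invertible and
  $\theta=\Lambda_\tau^{-1}(S_0-S_\tau)$ satisfies
  $|\theta|\leq\epsilon$. The density
  $d\QQ'/d\QQ=1+(\chi-N_\tau)^*\theta$ is within $2\epsilon$ of $1$,
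  and $S^{\QQ'}_\tau=S_\tau+\Lambda_\tau\theta=S_0$. Hence $S^{\QQ'}$
  is constant on $[0,\tau]$ and does not have the MRP.
\end{Remark}

\begin{Remark}
  \label{rem:equil}
  In the same setting, consider finitely many agents with common
  belief $\PP$, concave utilities $U_i$, and terminal endowments
  $E_i$. Suppose that an allocation $(\xi_i)$ and a measure
  $\QQ\sim\PP$ satisfy the Arrow--Debreu equilibrium conditions
  \[
    U_i'(\xi_i)=\lambda_i\frac{d\QQ}{d\PP},\qquad
    \EE^\QQ[\xi_i-E_i]=0,\qquad \sum_i(\xi_i-E_i)=0,
  \]
  with constants $\lambda_i>0$. Let $\psi\in\cL_1(\QQ)$ satisfy (ii),
  a condition that is invariant under equivalent changes of measure.
  Apply Theorem~\ref{th:calib} with $\QQ$ in place of $\PP$ and with
  $\cH$ spanned by $1$ and the $\xi_i-E_i$. We obtain
  $\QQ'\in\cQ(\psi)$ with $Z=d\QQ'/d\QQ$ as close to $1$ in
  $\cL_\infty$ as we wish. If $d\PP'=Z\,d\PP/\EE[Z]$, then the three
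  conditions hold for $(\PP',\QQ')$ with rescaled $\lambda_i$. So,
  after an arbitrarily small change of the common belief, the
  \emph{same} allocation is an equilibrium with a complete market.
\end{Remark}

\section{The generic rank under changes of measure}
\label{sec:rank}

We fix a reference martingale $X$. For $\xi\in\cL_1(\RR^N)$, let
$M=M_0+\gamma\cdot X$ be the martingale with terminal value $\xi$,
where the columns of $\gamma$ are chosen in $\ran\kappa$. The
\emph{coefficient matrix} of $\xi$ is the predictable
$N\times(1+m)$-matrix
\[
  J\xi=(M_-,\gamma^*).
\]
By Theorem~\ref{th:crit}, $J\xi$ is well defined $\mu$-a.e., and $J$
is linear and continuous from $\cL_1$ to convergence in $\mu$-measure.
We identify a matrix $a=(a_0,a_1)$ of this shape with the affine map
$a(z)=a_0+a_1z$ on $\RR^m$. Thus $M_t=(J\xi)_t(\Delta X_t)$. Recall
that $\rho$ was defined in~\eqref{eq:rho}.

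\begin{Theorem}
  \label{th:rank}
  Let $\zeta\in\cL_1(\RR)$ and $\varphi=\zeta e$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item We have $\rank J\varphi\leq\rho$, $\mu$-a.e.
  \item If $\zeta>0$ and a closed subspace $\cH$ of $\cL_1(\RR)$
    satisfies~\eqref{eq:thin}, then
    \[
      \{\eta\in\cH^\perp:\ \rank J((1+\eta)\varphi)=\rho,\
      \mu\text{-a.e.}\}
    \]
    is a dense $G_\delta$ subset of $\cH^\perp\subset\cL_\infty$.
  \end{enumerate}
\end{Theorem}

The theorem is informative even if $\cQ(\psi)$ is empty. In the
setting of Corollary~\ref{cor:BM}, together with~\eqref{eq:ranks}, it
shows that the volatility of $S^\QQ$ has rank
$\min(n,\dim C(\Gamma_t))$ for a generic $\QQ\in\cZ$.

We prove it by identifying the linear span of the matrices
$J(\eta\varphi)$ at almost every $(t,\omega)$. Put $V(z)=\ran G(z)$
and define the following spaces of $(1+d)\times(1+m)$-matrices, which
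depend on $(t,\omega)$:
\begin{align*}
  \cA&=\{a:\ a_1\text{ vanishes on }\ker\kappa\},\\
  \cV&=\{a\in\cA:\ a(z)\in V(z)\text{ for all }z\in\Sigma,\ \
       \ran(a_1c)\subset V(0)\}.
\end{align*}
Let $y^0,\dots,y^r$ be the points of $\Sigma$ followed by a basis of
$\ran c$. By Theorem~\ref{th:jumps} they form an affine basis of
$\ran\kappa$. Hence the values $a(y^j)$ of a matrix $a\in\cA$ can be
prescribed freely, and they span the range of $a$. If $c\neq0$, then
$0\in\Sigma$. It follows that a matrix $a\in\cA$ lies in $\cV$ exactly
when $a(y^j)\in V^j$ for all $j$, and therefore
\begin{equation}
  \label{eq:max}
  \max_{a\in\cV}\rank a=\rho,\quad\mu\text{-a.e.}
\end{equation}

\begin{Lemma}
  \label{lem:kernel}
  Let $P_s$ be the orthogonal projection onto $\ker\Gamma_s$. For
  every $s\geq0$, almost surely, $P_se=0$ and
  $\ker\Gamma_s\subset\ker\Gamma_t$ for all $t\geq s$. Moreover, for
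  $\mu$-a.e. $(t,\omega)$ in $\{\Delta A=0\}$ there is a rational
  $s<t$ such that $\ker\Gamma_s=\ker\Gamma_{t-}$.
\end{Lemma}

\begin{proof}
  We have $\EE[|P_se|^2]=\EE[\tr(P_s\Gamma_s)]=0$. Hence $P_se=0$ and
  $P_s\Gamma_t=0$ for $t\geq s$, and so $P_s\Gamma_{t-}=0$ for $t>s$.

  Let $P^-_t$ be the orthogonal projection onto $\ker\Gamma_{t-}$; it
  is predictable. For fixed $s'$, the predictable projection of the
  constant process $\Gamma_{s'}$ equals $\Gamma_-$ on $(0,s']$. Thus
  \[
    \EE\int_0^{s'}\tr(P^-_t\Gamma_{s'})\,dA_t
    =\EE\int_0^{s'}\tr(P^-_t\Gamma_{t-})\,dA_t=0.
  \]
  Consequently, almost surely and for $dA$-almost every $t$,
  \[
    \ker\Gamma_s\subset\ker\Gamma_{t-}\subset\ker\Gamma_{s'}
    \quad\text{for all rational $s,s'$ with }s<t<s'.
  \]
  On the rationals, $s\mapsto\dim\ker\Gamma_s$ is nondecreasing and
  takes finitely many values. So, for all but finitely many $t$, we
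  can choose $s$ and $s'$ for which the outer spaces coincide. The
  remaining times carry no $dA$-mass in $\{\Delta A=0\}$.
\end{proof}

\begin{Lemma}
  \label{lem:incl}
  For every $\zeta\in\cL_1(\RR)$ we have $J(\zeta e)\in\cV$,
  $\mu$-a.e.
\end{Lemma}

\begin{proof}
  By linearity and continuity of $J$ we may assume that
  $|\zeta|\leq1$. Let $R_t=\EE[\zeta e|\cF_t]$ and
  $a=J(\zeta e)=(R_-,\gamma^*)$; by definition $a\in\cA$. Jensen's
  inequality and right-continuity give $R_tR_t^*\leq\Gamma_t$ for all
  $t$, whence $R_t\in\ran\Gamma_t$. In other words,
  $a(\Delta X)\in V(\Delta X)$ at all times. By
  Lemma~\ref{lem:transfer}, $a(z)\in V(z)$ for all $z\in\Sigma$,
  $\mu$-a.e.

  Since $P_se=0$, we have $P_sR_t=0$ for $t\geq s$. Hence
  $P_s\gamma^*\kappa=0$, $\mu$-a.e. on $(s,\infty)$, for every
  rational $s$. Lemma~\ref{lem:kernel} then gives
  $\ran(\gamma^*\kappa)\subset\ran\Gamma_-=V(0)$, $\mu$-a.e. on
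  $\{\Delta A=0\}$. This completes the proof, because
  $\ran c\subset\ran\kappa$ and $c=0$ on $\{\Delta A>0\}$.
\end{proof}

The next lemma shows that there are no other linear constraints.

\begin{Lemma}
  \label{lem:span}
  Under the assumptions of Theorem~\ref{th:rank}\textup{(ii)}, there
  is a sequence $(\eta_n)$ in $\cH^\perp$ such that the matrices
  $J(\eta_n\varphi)$, $n\geq1$, span $\cV$, $\mu$-a.e.
\end{Lemma}

\begin{proof}
  For a sequence $(\eta_n)$ in $\cH^\perp$, let $\cE$ be the pointwise
  span of the $J(\eta_n\varphi)$. The Gram--Schmidt procedure shows
  that the Euclidean projection onto $\cE$ is predictable. Since
  countably many sequences can be merged into one, we can choose
  $(\eta_n)$ to maximize $\int\dim\cE\,d\mu$. Then
  \begin{equation}
    \label{eq:ess}
    J(\eta\varphi)\in\cE,\ \mu\text{-a.e.},\quad\text{for every }
    \eta\in\cH^\perp,
  \end{equation}
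  and $\cE\subset\cV$ by Lemma~\ref{lem:incl}.

  The bilinear form
  \[
    (b\,|\,a)=b_0^*a_0+\tr(b_1\kappa^2a_1^*)
  \]
  is an inner product on $\cA$. The matrices $b$ orthogonal to $\cE$
  for this form make up the kernel of a predictable linear map, so
  they are spanned pointwise by finitely many bounded predictable
  processes. It is therefore enough to prove the following: \emph{a
    bounded predictable process $b=(u,h^*)$ that is $\mu$-a.e.
    orthogonal to $\cE$ is $\mu$-a.e. orthogonal to $\cV$.}

  \smallskip\noindent\emph{Step 1.} For every such $b$, we claim that
  the $(1+d)$-dimensional semimartingale $Y=\int u\,dA+h\cdot X$
  satisfies, almost surely,
  \begin{equation}
    \label{eq:eY}
    e^*Y_t=0,\quad t\geq0.
  \end{equation}
  The jumps of $X$ are bounded, hence so are those of $A$ and $Y$.
  Replacing $b$ with $b1_{[0,\tau]}$ along a localizing sequence, we
  may assume in this step that $Y$ is bounded.

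  Let $\eta\in\cH^\perp$, $R_t=\EE[\eta\varphi|\cF_t]$, and
  $J(\eta\varphi)=(R_-,\gamma^*)$. The bracket of $R$ with the
  predictable process $\int u\,dA$ is a local martingale by Yoeurp's
  lemma. As $h\cdot X$ has bounded jumps, the process
  $\sum_i[R^i,(h\cdot X)^i]$ has locally integrable variation, and its
  compensator is $\int\tr(h^*\kappa^2\gamma)\,dA$. Integration by
  parts shows that
  \[
    R^*Y-\int(b\,|\,J(\eta\varphi))\,dA
  \]
  is a local martingale. The integral vanishes by~\eqref{eq:ess}.
  Since $Y$ is bounded and $R$ is uniformly integrable, $R^*Y$ is a
  uniformly integrable martingale starting from $0$.

  Take $0<s<t$ and a bounded $\cF_s$-measurable $f$. The same argument
  applies to $f1_{(s,t]}b$ in place of $b$ and yields
  \[
    \EE[\eta fW]=0,\qquad W=\varphi^*(Y_t-Y_s)\in\cL_1.
  \]
  As $\eta\in\cH^\perp$ is arbitrary, $fW\in\cH$ by the Hahn--Banach
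  theorem. Condition~\eqref{eq:thin} gives $W=0$. We divide by
  $\zeta$, let $s\downarrow0$, and use right-continuity to
  obtain~\eqref{eq:eY}.

  \smallskip\noindent\emph{Step 2.} We read off from~\eqref{eq:eY} the
  constraints on the jumps and on the continuous martingale part of
  $Y$. For $s\leq t$ we have $\Gamma_tY_s=\EE[ee^*Y_s|\cF_t]=0$. By
  right-continuity this holds simultaneously for all $s\leq t$, so
  $\Gamma_t\Delta Y_t=0$ for all $t$. This means that
  $G(\Delta X)(u\Delta A+h^*\Delta X)=0$, and
  Lemma~\ref{lem:transfer} gives, $\mu$-a.e.,
  \begin{equation}
    \label{eq:jump}
    (u\Delta A+h^*z)^*v=0\quad\text{for all }z\in\Sigma,\ v\in V(z).
  \end{equation}
  Approximating $[Y]$ by sums of squared increments, we get
  $e^*[Y]e=0$ from~\eqref{eq:eY}. In particular
  $\int e^*h^*ch\,e\,dA=0$. The predictable projection of $ee^*$ is
  $\Gamma_-$, so $\int\tr(h^*ch\,\Gamma_-)\,d\mu=0$. Thus, $\mu$-a.e.,
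  \begin{equation}
    \label{eq:cont}
    c^{1/2}hv=0\quad\text{for all }v\in V(0).
  \end{equation}

  \smallskip\noindent\emph{Step 3.} We argue at a point $(t,\omega)$
  outside a $\mu$-null set and take any $a\in\cV$. The range of
  $a_1c^{1/2}$ lies in $V(0)$, so~\eqref{eq:cont} gives
  $\tr(h^*ca_1^*)=\tr(c^{1/2}ha_1c^{1/2})=0$. By~\eqref{eq:kappa},
  \[
    (b\,|\,a)=u^*a_0+\int(h^*z)^*(a_1z)\,K(dz).
  \]
  If $\Delta A>0$, then $\pi=\Delta A\,K+p\delta_0$ is a probability
  measure on $\Sigma$ with mean zero. Hence, by~\eqref{eq:jump},
  \[
    \Delta A\,(b\,|\,a)=\int(u\Delta A+h^*z)^*a(z)\,\pi(dz)=0.
  \]
  If $\Delta A=0$, we write $a_1z=a(z)-a_0$. The measure $K$ is finite
  and carried by the finite set $\Sigma$, so~\eqref{eq:jump} yields
  \begin{equation}
    \label{eq:drift}
    (b\,|\,a)=w^*a_0,\qquad w=u-\int h^*z\,K(dz).
  \end{equation}
  Set $w=0$ on $\{\Delta A>0\}$ and on the exceptional set. Since
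  $\cE\subset\cV$, identity~\eqref{eq:drift} shows that the bounded
  predictable process $b'=(w/(1+|w|),0)$ is orthogonal to $\cE$.
  Step~1 applied to $b'$ gives $e^*w=0$, $dA$-a.e., almost surely.
  Therefore
  \[
    \int w^*\Gamma_-w\,d\mu=\EE\int(e^*w)^2dA=0,
  \]
  and $w$ is orthogonal to $V(0)$, $\mu$-a.e. On $\{\Delta A=0\}$ we
  have $0\in\Sigma$ and so $a_0\in V(0)$. By~\eqref{eq:drift},
  $(b\,|\,a)=0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
  Assertion (i) follows from Lemma~\ref{lem:incl} and~\eqref{eq:max}.

  For (ii), take $(\eta_n)$ from Lemma~\ref{lem:span}.
  By~\eqref{eq:max}, $\rho$ is $\mu$-a.e. the largest rank of a finite
  rational combination of the $J(\eta_n\varphi)$, so it has a
  predictable version. Define
  \[
    \Phi(\eta)=\mu\bigl[\rank J((1+\eta)\varphi)<\rho\bigr],\quad
    \eta\in\cH^\perp.
  \]
  By (i) and Baire's theorem, it suffices to show that
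  $\{\Phi<\epsilon\}$ is open and dense for every $\epsilon>0$.

  If $\eta^i\to\eta$ in $\cL_\infty$, then every subsequence has a
  further subsequence along which the matrices $J((1+\eta^i)\varphi)$
  converge $\mu$-a.e. to $J((1+\eta)\varphi)$. The lower
  semicontinuity of the rank and Fatou's lemma give
  $\limsup_i\Phi(\eta^i)\leq\Phi(\eta)$. This proves openness.

  Choose $N$ so that $J(\eta_1\varphi),\dots,J(\eta_N\varphi)$ span
  $\cV$ on a predictable set $E$ with $\mu(E^c)<\epsilon$. Fix
  $\eta\in\cH^\perp$. At almost every point of $E$, the affine map
  \[
    \theta\mapsto J((1+\eta)\varphi)+\sum_{n=1}^N\theta_nJ(\eta_n\varphi)
  \]
  sends $\RR^N$ onto $\cV$. By~\eqref{eq:max}, one of its minors of
  order $\rho$ is a nonzero polynomial in $\theta$, and so vanishes
  only on a Lebesgue null set. By Fubini's theorem,
  $\Phi(\eta+\sum_n\theta_n\eta_n)\leq\mu(E^c)<\epsilon$ for almost
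  every $\theta$. Taking $\theta$ small proves density.
\end{proof}

\section{Exception sets for analytic fields of martingales}
\label{sec:analytic}

Let $U\subset\RR^l$ be open and connected. A map from $U$ to a Banach
space is \emph{analytic} if near every point it is the sum of an
absolutely convergent power series. By an \emph{analytic field} we
mean an analytic map $x\mapsto\varphi(x)=(\zeta(x),\xi(x))$ from $U$
to $\cL_1(\RR^{1+d})$ with $\zeta(x)>0$. As in \cite{KP}, it defines
\[
  \frac{d\QQ(x)}{d\PP}=\frac{\zeta(x)}{\EE[\zeta(x)]},\qquad
  S_t(x)=\EE^{\QQ(x)}\Bigl[\frac{\xi(x)}{\zeta(x)}\Big|\cF_t\Bigr].
\]
Its \emph{exception set} consists of the points $x\in U$ at which
$S(x)$ fails the MRP.

\begin{Theorem}
  \label{th:analytic}
  A set $I\subset U$ is the exception set of an analytic field on some
  filtered probability space if and only if
  \begin{equation}
    \label{eq:I}
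    I=\bigcup_{n\geq1}\{x\in U:\ f_n(x)=0\}
  \end{equation}
  for an analytic map $f=(f_n):U\to\ell_1$. In particular, an
  exception set other than $U$ is covered by countably many analytic
  hypersurfaces and has Hausdorff dimension at most $l-1$.
\end{Theorem}

The proof uses two lemmas. The first is a variant of the result on
analytic versions of integrands in \cite[Appendix~A]{KP}. We derive it
by the classical random sign argument that goes back to Orlicz.

\begin{Lemma}
  \label{lem:weight}
  Let $X$ be a reference martingale and let $\varphi:U\to\cL_1$ be
  analytic. There is a predictable process $w>0$ such that
  $x\mapsto wJ\varphi(x)$ is an analytic map from $U$ to
  $\cL_\infty(\mu)$.
\end{Lemma}

\begin{proof}
  Cover $U$ by countably many cubes $\{\max_i|x_i-y_i|<\epsilon\}$ on
  which $\varphi(x)=\sum_\alpha\varphi_\alpha(x-y)^\alpha$ and
  $M=\sum_\alpha\|\varphi_\alpha\|_{\cL_1}\epsilon^{|\alpha|}<\infty$.
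  Fix one cube and put $g_\alpha=\epsilon^{|\alpha|}J\varphi_\alpha$.
  For finitely many vectors $v_\alpha$ and independent symmetric
  signs, $|\sum\pm v_\alpha|\geq\max|v_\alpha|$ with probability at
  least $1/2$. Hence, for every finite set $\Lambda$ of multi-indices,
  \[
    \mu\bigl[\max_{\alpha\in\Lambda}|g_\alpha|>\lambda\bigr]
    \leq2\sup_{\|\xi\|_{\cL_1}\leq M}\mu\bigl[|J\xi|>\lambda\bigr].
  \]
  By the continuity of $J$, the right side tends to $0$ as
  $\lambda\to\infty$. Thus $\sup_\alpha|g_\alpha|<\infty$, $\mu$-a.e.

  Denote this supremum for the $n$th cube by $H_n$ and choose
  $\lambda_n>0$ with $\mu[H_n>\lambda_n]\leq2^{-n}$. By the
  Borel--Cantelli lemma, $H=\sup_nH_n/\lambda_n$ is finite $\mu$-a.e.
  Take $w=1/(1+H)$ where $H$ is finite and $w=1$ elsewhere. On each
  cube the series $\sum_\alpha wJ\varphi_\alpha\,(x-y)^\alpha$
  converges absolutely in $\cL_\infty(\mu)$. Its sum is
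  $wJ\varphi(x)$, again by the continuity of $J$.
\end{proof}

In the second lemma we use two standard facts. The local ring
$\mathcal O$ of germs of real-analytic functions at a point is
Noetherian \cite{Ruiz}. By Krull's intersection theorem
\cite[Corollary~10.19]{AM}, every ideal $\mathfrak a$ of $\mathcal O$
therefore equals $\bigcap_N(\mathfrak a+\mathfrak m^N)$, where
$\mathfrak m$ is the maximal ideal.

\begin{Lemma}
  \label{lem:count}
  Let $\mu$ be a finite measure and let $F:U\to\cL_\infty(\mu)$ be
  analytic, with $F(x)\geq0$ for all $x$. Then, up to $\mu$-null sets,
  there are at most countably many distinct sets among
  $D(x)=\{F(x)=0\}$, $x\in U$.
\end{Lemma}

\begin{proof}
  Inclusions are understood up to null sets. Equip $U$ with the metric
  \[
    \delta(x,y)=|x-y|+\mu(D(x)\,\triangle\,D(y)).
  \]
  By continuity, all the $F(x)$ have versions measurable with respect
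  to one countably generated $\sigma$-algebra. Its measure algebra is
  separable, and hence so is $(U,\delta)$.

  We claim that every $x$ has a $\delta$-neighborhood on which
  $D(y)\supset D(x)$. If not, there are $x_n\to x$ with
  \begin{equation}
    \label{eq:contra}
    0<\mu(D(x)\setminus D(x_n))\leq2^{-n}.
  \end{equation}
  For a measurable set $E$, the function $F_E(y)=\int_EF(y)\,d\mu$ is
  real-analytic, and $F_E(y)=0$ if and only if $E\subset D(y)$. Let
  $\mathfrak a$ be the ideal of germs at $x$ that vanish at $x_n$ for
  all large $n$. The sets $E_k=D(x)\cap\bigcap_{n\geq k}D(x_n)$
  increase to $D(x)$, and $F_{E_k}\in\mathfrak a$. Each Taylor
  coefficient of $F_{E_k}$ at $x$ converges to that of $F_{D(x)}$. The
  image of $\mathfrak a$ in the finite-dimensional space
  $\mathcal O/\mathfrak m^N$ is a linear subspace, hence closed.
  Therefore $F_{D(x)}\in\mathfrak a+\mathfrak m^N$ for every $N$, and
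  so $F_{D(x)}\in\mathfrak a$. This means that $D(x)\subset D(x_n)$
  for large $n$, contrary to~\eqref{eq:contra}.

  Let $(O_i)$ be a countable base of $(U,\delta)$. By the claim, for
  every $x$ we can choose an index $i(x)$ such that $x\in O_{i(x)}$
  and $D(x)\subset D(y)$ for all $y\in O_{i(x)}$. If $i(x)=i(x')$,
  then $D(x)=D(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:analytic}]
  Let $I$ be the exception set of $\varphi$. If $I=U$, take $f=0$, and
  if $I=\emptyset$, take $f_n=2^{-n}$. In the remaining case a
  reference martingale exists. Take $w$ from Lemma~\ref{lem:weight}
  and let $F(x)$ be the sum of the squares of the minors of order
  $r+1$ of $wJ\varphi(x)$, an empty sum being zero. Since $r$ takes
  finitely many values and $\cL_\infty(\mu)$ is a Banach algebra,
  $F:U\to\cL_\infty(\mu)$ is analytic. By Theorem~\ref{th:crit},
  $x\in I$ if and only if $D(x)=\{F(x)=0\}$ has positive measure.

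  By Lemma~\ref{lem:count}, the sets $D(x)$, $x\in I$, can be listed
  as a sequence $(D_n)$, possibly with repetitions. Put
  \[
    f_n(x)=2^{-n}\int_{D_n}F(x)\,d\mu.
  \]
  The map $f$ is the composition of $F$ with a bounded linear operator
  into $\ell_1$, so it is analytic. Since $f_n(x)=0$ exactly when
  $D_n\subset D(x)$, we obtain~\eqref{eq:I}.

  For the converse we adapt the example in \cite[Section~3]{KP}. Let
  $(\epsilon_n)$ be independent symmetric signs and let $\cF_t$ be
  generated by $\epsilon_n$, $n\leq t$. Given $f$, set $\zeta(x)=1$
  and $\xi(x)=\sum_nf_n(x)\epsilon_n$. This field is analytic and
  $\Delta S_n(x)=f_n(x)\epsilon_n$. The $n$th increment of any local
  martingale is a predictable multiple of $\epsilon_n$. Hence $S(x)$
  has the MRP if and only if $f_n(x)\neq0$ for all $n$.

  Finally, if $I\neq U$, then no $f_n$ vanishes identically. As $U$ is
  connected, every zero of $f_n$ has finite order. It therefore lies
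  in one of the countably many analytic hypersurfaces
  $\{\partial^\alpha f_n=0,\ \nabla\partial^\alpha f_n\neq0\}$.
\end{proof}

\appendix

\section{The jumps of a martingale with the MRP}
\label{app:jumps}

Let $X$ be a reference martingale. If $\tau$ is a predictable time,
then on $\{\tau<\infty,\ \Delta A_\tau>0\}$ the conditional law of
$\Delta X_\tau$ given $\cF_{\tau-}$ is
$\Delta A_\tau K_\tau+p_\tau\delta_0$, and it has mean zero
\cite[Section~II.1]{JS}. Also, $c=0$ on $\{\Delta A>0\}$, $\mu$-a.e.
The following description of the jumps is essentially due to Jacod
\cite[Th\'eor\`eme~4.80]{Jacod}; see also \cite{Song}. We prove it in
the form that we use.

\begin{Theorem}
  \label{th:jumps}
  For $\mu$-a.e. $(t,\omega)$, the set $\Sigma$ and the measure $K$
  are finite, and the points of $\Sigma$ together with any basis of
  $\ran c$ form an affine basis of $\ran\kappa$. In particular,
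  $\#\Sigma+\rank c=r+1$.
\end{Theorem}

\begin{Lemma}
  \label{lem:transfer}
  Let $N$ be a set of triples $(t,\omega,z)$, measurable for the
  product of the predictable and Borel $\sigma$-algebras. Suppose
  that, almost surely, $(t,\omega,\Delta X_t(\omega))\notin N$ for all
  $t>0$. Then, for $\mu$-a.e. $(t,\omega)$, the section $N_{t,\omega}$
  is null for $K+p\delta_0$. In particular, it is disjoint from
  $\Sigma$ whenever $\Sigma$ is finite.
\end{Lemma}

\begin{proof}
  The assertion for $K$ follows from the definition of the
  compensator. Let $N^0=\{(t,\omega):\ (t,\omega,0)\in N\}$. It is
  contained in $\{\Delta X\neq0\}$, which has countable sections, so
  $N^0\cap\{\Delta A=0\}$ is $\mu$-null. The set $\{\Delta A>0\}$ is a
  countable union of graphs of predictable times $\tau$. For each of
  them, on $\{\tau<\infty\}$,
  \[
    1_{N^0}(\tau)p_\tau
    =\EE[1_{N^0}(\tau)1_{\{\Delta X_\tau=0\}}|\cF_{\tau-}]=0.
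  \]
  Hence $p1_{N^0}=0$, $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jumps}]
  Let $f$ be a nonconstant monomial on $\RR^m$. As $\Delta X$ is
  bounded, $\sum_tf(\Delta X_t)^2$ is integrable. The integral of $f$
  with respect to the compensated jump measure of $X$ is a purely
  discontinuous martingale with jumps $f(\Delta X)-\widehat f$, where
  $\widehat f$ is predictable. By the MRP it equals $h\cdot X$ for
  some $h$. Its continuous part vanishes, so $ch=0$, $\mu$-a.e.
  Comparing jumps and using Lemma~\ref{lem:transfer} and the
  continuity of $f$, we get $f(z)=\widehat f+h^*z$ for all
  $z\in\Sigma$, $\mu$-a.e.

  There are countably many monomials. Thus, outside a single null set,
  every polynomial agrees on $\Sigma$ with an affine function
  $\beta+h^*z$ such that $ch=0$. Polynomials take arbitrary values on
  finite sets. It follows that $\Sigma$ has at most $m+1$ points and
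  that every function on $\Sigma$ has this form. The measure $K$ is
  then finite, because $K(\{0\})=0$ and $\int|z|^2K(dz)<\infty$.

  Choose $y^0\in\Sigma$, with $y^0=0$ if $c\neq0$; this is possible
  because $c\neq0$ implies $\Delta A=0$. Representing the indicators
  of the other points of $\Sigma$ as above, we see that the vectors
  $z-y^0$, $z\in\Sigma\setminus\{y^0\}$, are linearly independent
  modulo $\ran c$. The origin lies in the affine hull of $\Sigma$: it
  belongs to $\Sigma$ if $\Delta A=0$, and it is the mean of
  $\Delta A\,K+p\delta_0$ otherwise. So these vectors span
  $\spn\Sigma$. Since $\ran\kappa=\ran c+\spn\Sigma$
  by~\eqref{eq:kappa}, the result follows.
\end{proof}

\section{The rank criterion for the MRP}
\label{app:rank}

We quote four facts from Kramkov and Pulido \cite{KP}. In the first
three, $X$ is any square integrable martingale; they come from
Section~3 of that paper, combined for (F2) with the subsequence lemma
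in its Appendix~A. The fourth is the theorem of its Appendix~B.
\begin{enumerate}[label=(F\arabic*)]
\item A predictable process $\gamma$ is $X$-integrable with
  $\gamma\cdot X=0$ exactly when $\kappa\gamma=0$, $\mu$-a.e.
\item If $\gamma^n\cdot X$ are uniformly integrable martingales whose
  terminal values tend to $0$ in $\cL_1$, then $\kappa\gamma^n\to0$ in
  $\mu$-measure.
\item The process $X-X_0$ is a stochastic integral with respect to
  $\gamma\cdot X$ exactly when $\rank\kappa\gamma=\rank\kappa$,
  $\mu$-a.e.
\item Let $\QQ\sim\PP$ have density process $Z$, put
  $L=Z_-^{-1}\cdot Z$, and let $S$ be a $\QQ$-local martingale. Then
  $S+[S,L]$ is a $\PP$-local martingale, and it has the MRP exactly
  when $S$ does.
\end{enumerate}
The next statement is the rank criterion of \cite{KP}, written in our
notation.

\begin{Theorem}
  \label{th:crit}
  Let $X$ be a reference martingale. The map $J$ is well defined,
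  linear, and continuous from $\cL_1$ to convergence in $\mu$-measure.
  Let $\zeta>0$, $\zeta(1,\psi)\in\cL_1$, and
  $d\QQ/d\PP=\zeta/\EE[\zeta]$. Then
  $\rank J(\zeta(1,\psi))\leq r+1$, and $S^\QQ$ has the MRP if and
  only if equality holds $\mu$-a.e.
\end{Theorem}

\begin{proof}
  By (F1), projecting the columns of an integrand onto $\ran\kappa$
  does not change the integral, and an integrand with columns in
  $\ran\kappa$ is unique $\mu$-a.e. Continuity follows from (F2), the
  invertibility of $\kappa$ on its range, and Doob's maximal
  inequality.

  Write $S=S^\QQ$ and $Z_t=\EE[\zeta|\cF_t]$. Let $\alpha$ and $\beta$
  be the integrands of $Z$ and $ZS$ with columns in $\ran\kappa$.
  Integration by parts gives $S+[S,L]=S_0+\sigma\cdot X$, where
  $\sigma=(\beta-\alpha S_-^*)/Z_-$. By (F3) and (F4), $S$ has the MRP
  if and only if $\rank\kappa\sigma=r$, $\mu$-a.e. On the other hand,
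  subtracting multiples of the first row shows that
  \begin{equation}
    \label{eq:ranks}
    \rank J(\zeta(1,\psi))=\rank
    \begin{pmatrix}Z_-&\alpha^*\\ Z_-S_-&\beta^*\end{pmatrix}
    =1+\rank\sigma=1+\rank\kappa\sigma,
  \end{equation}
  which is at most $r+1$.
\end{proof}

\end{document}
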